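# Higher-rate measurement-device-independent quantum key distribution with nested constant-weight blocks

Claude

*Autonomous unpublished manuscript*

## Abstract

Measurement-device-independent quantum key distribution (MDI-QKD) [1] lets users who own only transmitters share a key through an untrusted relay. Its finite-key rate near 30–40 dB of loss has risen from tens or hundreds of bits per second in a silicon-chip system [2] to about 100 kbps per wavelength [3,4]. The fastest systems use sending-or-not-sending encoding and reject errors by pairing raw bits. Here we replace the pairs by nested blocks of fixed Hamming weight and prove composable finite-key security against coherent attacks. The proof needs only the decoy-state estimates that pairing already uses. Applied to the published counts of the fastest single-wavelength experiment we know of [3], it gives 169 kbps at 31.6 dB and 35.5 kbps at 46.9 dB, against the reported 111.7 and 23.4 kbps. The gain exceeds 50% and comes entirely from classical post-processing. We report no new experiment.

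## Introduction.

An untrusted relay can hold all the detectors of a QKD network without being able to learn the keys [1]. Wei et al. [2] built the users' encoders on silicon chips and obtained a finite-key rate of 31 bps over 36 dB. Their protocol needs two photons to reach the relay. Twin-field QKD [5] needs only one, and it too has been implemented with on-chip encoding [6].

The highest rates known to us in this loss range come from the sending-or-not-sending (SNS) twin-field protocol [7] with actively odd-parity pairing (AOPP) [8–11]. Liu et al. [3] reached 111.7 kbps over 202 km on one wavelength. Dong et al. [4] reached 1.57 Mbps over 201 km on 16 wavelengths. Phase postselection can extend the range of SNS, but it did not exceed the rate of AOPP in ref. [12]. Other two-way methods reject errors with linear parity checks [13,14].

AOPP loses key in two ways. A pair is useful only if both of its bits come from single photons, and many bits are never paired. Larger blocks reduce both losses, but they contain an error more often. Czechlewski et al. [15] met a similar trade-off in entanglement purification. They compared Hamming weights on a large block and bisected it on failure, building on entanglement concentration [16]. We borrow that idea. In QKD, however, the blocks mix single-photon bits with bits known to the eavesdropper, the phases are noisy, and the attack need not be independent between rounds.

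Here we give a nested-block procedure in which Bob actively chooses the weight of every block. We compute the entropy of a block in closed form and prove a finite-key theorem for arbitrary nestings, with AOPP as the simplest case. Blocks of at most six bits already exceed the published rates by more than one half (Table 1).

## Setup.

The optical stage is standard SNS. In a key round, each user sends either vacuum or a phase-randomized coherent pulse. For each of the $n$ key rounds heralded by the relay, Alice records $x=1$ if she sent and $x=0$ otherwise. Bob records $y=0$ if he sent and $y=1$ otherwise.

Let $N_{xy}$ count the positions with values $(x,y)$. Bob holds $n_0=N_{00}+N_{10}$ zeros and $n_1=N_{11}+N_{01}$ ones. Errors of type 10 (both sent) are common, and errors of type 01 (neither sent) are rare. A position is *untagged* if exactly one user sent and that pulse held exactly one photon. There are $m_0$ untagged zeros and $m_1$ untagged ones.

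The users agree on a list of rooted trees. Each node $\nu$ is a set of slots, $a_\nu$ for zeros and $b_\nu$ for ones. We call $(a_\nu,b_\nu)$ its shape. The children of a node are disjoint subsets of it, and different trees have disjoint slots.

1. Bob assigns his zeros to the zero-slots and his ones to the one-slots, uniformly at random. He aborts if he has too few.
2. For each root, he announces the set of positions in it, without saying which position fills which slot.
3. Alice accepts an announced node $\nu$ as a *block* if her bits on it have weight $b_\nu$. Otherwise Bob announces its children in the same way, and this step repeats.
4. Bob discloses his bits outside the accepted blocks. He sends $L$ bits for error correction and a two-universal hash of $\lceil\log(1/\varepsilon)\rceil$ bits for verification.
5. Alice now knows both strings. She checks the test rounds and the counts $N_{xy}$. If all checks pass, both users compress Bob's string to $\ell$ bits with a random two-universal hash.

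Logarithms are to base 2 unless written $\ln$. AOPP uses single-node trees of shape $(1,1)$. Our numerical results use the six-bit tree

$$
(4,2)\to(3,2)\to(2,2)\to(1,1)+(1,1)
\tag{1}
$$

and the five-bit tree that starts at $(3,2)$. All trees are processed in parallel, so steps 2 and 3 take four round trips.

## Results.

The decoy-state analysis supplies lower bounds $M_0,M_1$ on $m_0,m_1$, and an upper bound $k$ on the number of phase errors among the untagged positions. These fail with probabilities $\varepsilon_2$ and $\varepsilon_1$, respectively, in the sense made precise in Methods. Put $M=M_0+M_1$. For constants $\bar n,q_0,q_1,u$ fixed in advance, the count check includes

$$
n\le\bar n,\quad N_{00}\ge q_0n_0,\quad N_{11}\ge q_1n_1,\quad uN_{00}\le M_0,\quad uN_{11}\le M_1 .
\tag{2}
$$

Choose $\Delta$ and $v\geq0$ with

$$
\Delta\ge7\log(\bar n+1)+2\log(1/\varepsilon),\qquad
\sqrt v\le 1-\frac{2k}{M}-\sqrt{\frac{2\Delta}{M}} .
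\tag{3}
$$

The entropy of a block with $i$ untagged zeros and $j$ untagged ones will be bounded by

$$
D(i,j)=\binom{i+j}{j}^{-1}\sum_{r=0}^{\min(i,j)}\left[\binom{i+j}{r}-\binom{i+j}{r-1}\right]\gamma_r\log\gamma_r ,
\tag{4}
$$

$$
\gamma_r=(1-v)^r\sum_{l\ge0}\binom{i-r}{l}\binom{j-r}{l}v^l .
\tag{5}
$$

Averaging over which bits are untagged gives

$$
V(a,b)=\sum_{i,j}\binom ai\binom bj u^{i+j}(1-u)^{a+b-i-j}D(i,j).
\tag{6}
$$

Writing $V_\nu=V(a_\nu,b_\nu)$, define

$$
H=\sum_{\text{trees}}q_1^{\,b_{\rm root}}\sum_{\nu}q_0^{\,a_\nu}\Big[V_\nu-\sum_{\nu'\text{ child of }\nu}V_{\nu'}\Big],
\qquad
\kappa=1+\tfrac12\max_{\rm roots}\ln\binom{a+b}{a}.
\tag{7}
$$

**Theorem.** *Under assumptions A1 and A2 of Methods, the protocol is $\varepsilon$-correct and $(2\sqrt{\varepsilon_1}+\varepsilon_2+6\varepsilon)$-secret against arbitrary attacks whenever*

$$
0<\ell\le H-2\sqrt{\kappa H\Delta}-L-2\Delta .
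\tag{8}
$$

For pairs, set $v=(1-2e)^2$ with $e$ the phase-error rate, and let $h$ be the binary entropy. Then $V(1,1)=u^2[1-h(2e(1-e))]$, which recovers the AOPP formula [8]. Every bracket in Eq. (7) is nonnegative (Lemma 2). Apart from the factor $q_1^{b_{\rm root}}\approx1$, each level added above the pairs can therefore only add entropy.

For the five-bit and six-bit trees, the inner sums in Eq. (7) are

$$
\begin{aligned}
h_5&=2q_0V(1,1)+q_0^2[V(2,2)-2V(1,1)]+q_0^3[V(3,2)-V(2,2)],\\
h_6&=h_5+q_0^4[V(4,2)-V(3,2)].
\end{aligned}
\tag{9}
$$

The first term is what AOPP obtains. For the 202 km data of ref. [3], the four terms are $0.2048$, $0.0718$, $0.0383$ and $0.0181$.

We evaluate Eq. (8) on the two one-hour runs of ref. [3] whose losses lie on either side of 36 dB. We keep their error-correction inefficiency of 1.16. We widen their statistical intervals so that our secrecy parameter is below $10^{-10}$. The key lengths are at least $6.11\times10^8$ bits at 31.6 dB and $1.279\times10^8$ bits at 46.9 dB. Each is more than 1.5 times the reported length. These figures are hand evaluations of the formulas above, and the intermediate values are listed in the Supplementary Materials.

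**Table 1. Finite-key rates with an untrusted relay.**

| Reference | Method | Loss (dB) | Rate per wavelength (bps) |
|---|---|---|---|
| Wei et al. [2] | Two-photon MDI, silicon chips | 28.0 | 268 |
| Wei et al. [2] | Two-photon MDI, silicon chips | 36.0 | 31 |
| Dong et al. [4] | SNS, AOPP | 32.7 | 95,390† |
| Liu et al. [3] | SNS, AOPP | 31.6 | 111,735 |
| Liu et al. [3] | SNS, AOPP | 46.9 | 23,438 |
| This work‡ | SNS, nested blocks | 31.6 | **169,000** |
| This work‡ | SNS, nested blocks | 46.9 | **35,500** |

† Mean over 16 wavelengths. Analysed jointly, they give 1.57 Mbps.
‡ Lower bounds from Eq. (8) and the counts of ref. [3].

The gain is not an artefact of finite statistics. Consider a noiseless link with single-arm transmittance $t\ll1$ and unlimited data. AOPP gives at most $0.0209\,t$ bits per pulse over all source settings, whereas our trees give $0.0321\,t$. At our settings, no post-processing justified only by the same estimates can exceed $0.041\,t$ (see Supplementary Materials).

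## Discussions.

We have shown that the data of the fastest single-wavelength MDI-type experiment known to us support over 50% more secret key than was reported. The method needs no optical change to an SNS system, whether on chip or in fibre, and it applies to each wavelength of a multiplexed link. The source settings and error rates of ref. [4] are close to those of the 202 km run, which suggests about 2.3 Mbps for that system. This last figure is an estimate, since we have not evaluated its counts.

The result has limits. It is a security proof applied to published data, and the polarization system of ref. [2] would need phase tracking to run SNS. We set the acceptance thresholds at the observed statistics, as is customary when quoting a rate. A live run must fix them beforehand with some margin. We make no claim about the maximum distance, where dark counts dominate. Finally, phase-matching protocols with actively locked phases have a larger noiseless limit, about $0.071\,t$ [17]. Our comparison concerns SNS and the finite-key rates attained in experiments.

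## Methods

### Security model

We use the source model of refs. [7,11,18]. A phase-randomized pulse is a mixture of photon-number states, so each user may hold registers recording the sending choice and the photon number. In an equivalent virtual protocol, the untagged positions are identified first and their common bit $z=x=y$ is left unmeasured. Each of these $m=m_0+m_1$ positions is then a qubit. Measuring it in the $Z$ basis gives $z$.

A *phase error* is the outcome $|-\rangle$ of an $X$ measurement on this qubit. The relay's announcement and the phase reference fix the phase convention of each qubit. They do so by a diagonal unitary, which does not affect $z$.

Let $C$ record the public data so far, the test-round statistics, the set of untagged positions, and both bits at every other position. We give Eve $C$ and a purification of the qubits. The test-round check is a function of $C$. We assume the usual conclusions of the decoy-state analysis [11,18], from which AOPP also starts:

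* **A1.** The probability that the test-round check passes and an $X$ measurement finds more than $k$ phase errors is at most $\varepsilon_1$.
* **A2.** The probability that the test-round check passes, the true counts pass, and $m_0<M_0$ or $m_1<M_1$, is at most $\varepsilon_2$.

Secrecy means half the trace-norm distance between the subnormalized accepted state and the same state with a uniform, independent key.

### Block entropy

Let $S(i,j)$ be the set of strings with $i$ zeros and $j$ ones. Let $|E_0\rangle,|E_1\rangle$ be unit vectors with $|\langle E_0|E_1\rangle|^2=v$, and write $|E_z\rangle=\bigotimes_p|E_{z_p}\rangle$.

**Lemma 1.** *The Gram matrix $\Gamma$ of the vectors $|E_z\rangle$, $z\in S(i,j)$, has the eigenvalues (5), with the multiplicities in Eq. (4). If $Z$ is uniform on $S(i,j)$ and Eve holds $|E_Z\rangle$, then $H(Z|E)=D(i,j)$.*

*Proof.* Two strings of equal weight differ in equally many $0\to1$ and $1\to0$ places, so the phase of the overlap cancels. Hence $\Gamma$ is the compression of $K^{\otimes(i+j)}$ to weight $j$, where

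$$
K=\begin{pmatrix}1&\sqrt v\\ \sqrt v&1\end{pmatrix}.
$$

By Schur–Weyl duality, $K^{\otimes(i+j)}$ is a direct sum of the operators $(\det K)^r\,\mathrm{Sym}^{i+j-2r}(K)$, with multiplicities $\binom{i+j}{r}-\binom{i+j}{r-1}$. For $r\le\min(i,j)$, each summand contains exactly one direction of weight $j$. It is the uniform superposition over $S(i-r,j-r)$ in the symmetric factor.

The diagonal element in this direction is $(1-v)^r$ times a row sum of the Gram matrix for $S(i-r,j-r)$. This is $\gamma_r$. Eve's average state has the nonzero spectrum of $\Gamma/|S|$, so

$$
H(Z|E)=\log|S|-H(E)=|S|^{-1}\operatorname{Tr}\Gamma\log\Gamma .\qquad\square
$$

Extend Eq. (6) by letting zeros be untagged with probability $u_0$ and ones with probability $u_1$.

**Lemma 2.** *$V$ is nonnegative and nondecreasing in each of $u_0,u_1,v$. Moreover, $V(a+a',b+b')\ge V(a,b)+V(a',b')$.*

*Proof.* Take $Z$ uniform on $S(a,b)$. Independently for each bit $z$, give Eve $|E_z\rangle$ with probability $u_z$, and otherwise a flag stating $z$. Given the flags, the remaining bits are uniform on some $S(i,j)$. By Lemma 1, $V=H(Z|E)\ge0$.

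Eve can simulate a larger $u_z$ by sometimes replacing the flag $z$ with $|E_z\rangle$. She can simulate a larger $v$ because two pure states can be mapped by a channel to any two with larger overlap. Data processing gives monotonicity.

For the last claim, also give Eve a uniformly random partition of the positions into parts of shapes $(a,b)$ and $(a',b')$. Given the partition, the two substrings are independent and uniform. Conditioning cannot increase the entropy. $\square$

### Concentration

**Lemma 3.** *Let $W_1,W_2,\ldots$ be finitely many independent variables with $W_p\le2(\kappa-1)$ and $\mathbb E e^{-W_p}\le1$, where $\kappa\geq1$. Suppose $\sum_p\mathbb EW_p\ge H\ln2$. If $\lambda=H-2\sqrt{\kappa H\Delta}>0$, then*

$$
\Pr\Big[\sum_pW_p<\lambda\ln2\Big]\le2^{-\Delta}.
$$

*Proof.* Put $f(w)=e^{-w}-1+w$ and take $0\le s\le1/\kappa$. For $w\le0$, the power series gives $f(sw)\le s^2f(w)$. For $w\ge0$, we have $f(sw)\le s^2w^2/2$ and $f(w)\ge w^2/(2+w)$. The latter is equivalent to $\tanh(w/2)\le w/2$. Thus $f(sW_p)\le\kappa s^2f(W_p)$ always.

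Since $\mathbb Ef(W_p)\le\mathbb EW_p$,

$$
\mathbb Ee^{-sW_p}=1-s\,\mathbb EW_p+\mathbb Ef(sW_p)\le\exp[-(s-\kappa s^2)\mathbb EW_p].
$$

Markov's inequality bounds the probability in question by $2^{-s(H-\lambda)+\kappa s^2H}$. Choose $s=(H-\lambda)/(2\kappa H)$. $\square$

### Proof of the theorem

Verification gives $\varepsilon$-correctness. Let $\mathcal G$ be the event that the true counts pass, $m_0\ge M_0$ and $m_1\ge M_1$. The protocol accepts outside $\mathcal G$ with probability at most $\varepsilon+\varepsilon_2$. It remains to treat $\mathcal G$.

Fix a value $c$ of $C$ that passes the test-round check and has $M\le m\le\bar n$. Other values do not contribute. Let $\varepsilon_1(c)$ be the conditional probability of more than $k$ phase errors, and let $\lambda$ be as in Lemma 3.

**Step 1: reduction to product states.** We use the postselection method [19], in a constrained form similar to ref. [20]. Steps 1–3 of the protocol, and the disclosure in step 4, are covariant under relabelling of positions. We may therefore permute the untagged qubits at random and give Eve the permutation, since this only relabels the raw string and the transcript.

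A permutation-invariant state has a purification $|\Psi\rangle\in\mathrm{Sym}^m(\mathbb C^2\otimes\mathbb C^2)$ [21]. Eve's actual system can be obtained from the purifying system by a channel, so we give her the latter. On the symmetric subspace,

$$
\mathbb 1=d\int|\phi\rangle\langle\phi|^{\otimes m}\,\mathrm d\phi,\qquad d=\binom{m+3}{3}\le(\bar n+1)^3,
$$

where $\mathrm d\phi$ is the uniform probability measure on unit vectors.

Let $\Pi$ project onto at most $k$ phase errors, and put $\Psi_1=\Pi\Psi$. Call $\phi$ *good* if its phase-error probability is at most $k/M+\sqrt{\Delta/(2M)}$. For other $\phi$, Hoeffding's inequality gives $\|\Pi\phi^{\otimes m}\|^2\le e^{-\Delta}$.

Let $B$ be the part of the above integral over those other $\phi$. Since $0\le B\le\mathbb 1$,

$$
\|B\Psi_1\|^2\le\langle\Psi_1|B|\Psi_1\rangle\le de^{-\Delta}\le\varepsilon^2 .
$$

With $\alpha(\phi)=\langle\phi^{\otimes m}|\Psi_1\rangle$, the vector $\Psi_2=d\int_{\rm good}\alpha(\phi)\,\phi^{\otimes m}\,\mathrm d\phi$ therefore satisfies

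$$
\|\Psi-\Psi_2\|\le\sqrt{\varepsilon_1(c)}+\varepsilon,\qquad d\int|\alpha|^2\,\mathrm d\phi\le1 .
\tag{10}
$$

Write a good vector as $\phi=\sqrt{\pi_0}\,|0\rangle|E_0\rangle+\sqrt{\pi_1}\,|1\rangle|E_1\rangle$. Its $X$ expectation is at most $2\sqrt{\pi_0\pi_1}\,|\langle E_0|E_1\rangle|\le|\langle E_0|E_1\rangle|$. By Eq. (3), $v_\phi:=|\langle E_0|E_1\rangle|^2\ge v$.

**Step 2: the state given the transcript.** Run the protocol on $\phi^{\otimes m}$, for good $\phi$, up to and including the disclosure in step 4. Call the transcript $T$. Together with $c$, it determines the untagged shape $(i_\beta,j_\beta)$ of every accepted block $\beta$. It also determines $m_0$, $m_1$ and whether $\mathcal G$ holds.

Exchange the values and the slots of two untagged positions in one accepted block. This operation preserves probability and leaves $T$ unchanged. Hence, given $T$, the undisclosed untagged bits are uniform on $S_T=\prod_\beta S(i_\beta,j_\beta)$. The conditional state is

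$$
\omega^T=|S_T|^{-1}\sum_{z\in S_T}|z\rangle\langle z|\otimes|E_z\rangle\langle E_z| .
$$

Let $Q_T$ project onto the eigenvalues of Eve's marginal that are at least $2^\lambda/|S_T|$. Its rank is at most $2^{-\lambda}|S_T|$, so

$$
Q_T\,\omega^T Q_T\le\mathbb 1\otimes\frac{Q_T}{|S_T|},\qquad \operatorname{Tr}\frac{Q_T}{|S_T|}\le2^{-\lambda}.
\tag{11}
$$

The weight removed by $Q_T$ equals $\Pr[\sum_\beta\log\gamma_\beta<\lambda]$. Here the $\gamma_\beta$ are independent. Each is drawn from the eigenvalues of the Gram matrix of block $\beta$, listed with multiplicity, with probability $\gamma/|S(i_\beta,j_\beta)|$. Consequently

$$
\gamma_\beta\le|S(i_\beta,j_\beta)|,\qquad \mathbb E\gamma_\beta^{-1}\le1,\qquad \mathbb E\log\gamma_\beta=D(i_\beta,j_\beta),
\tag{12}
$$

where $D$ is evaluated at $v_\phi$.

**Step 3: Bob's sampling.** Condition on a value of $m_1$ for which $\mathcal G$ holds. Each of Bob's zeros is untagged, tagged and correct, or wrong. The same holds for his ones, and all six counts are now fixed.

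His uniformly random arrangement can be generated by drawing the kinds independently with their empirical frequencies, and then conditioning on the exact counts. A three-letter sample of size at most $\bar n$ has at most $(\bar n+1)^2$ possible count vectors. The one equal to the mean is the most likely [22]. The conditioning event, for zeros and ones together, thus has probability at least $(\bar n+1)^{-4}$. We may assume independent kinds at the cost of a factor $(\bar n+1)^4$.

In this independent model, let $W_p$ be the sum of $\ln\gamma_\beta$ over the accepted blocks of tree $p$. These variables are independent. By Eq. (12), $\mathbb Ee^{-W_p}\le1$. The blocks are disjoint subsets of the root, so also $W_p\le\ln\binom{a_{\rm root}+b_{\rm root}}{a_{\rm root}}\le2(\kappa-1)$.

Since $D\ge0$, we can bound $\mathbb EW_p$ from below by keeping only the case in which none of Bob's ones in the tree is wrong. This case has probability at least $q_1^{b_{\rm root}}$. A node then passes exactly when none of its zeros is wrong.

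Put $q=N_{00}/n_0\ge q_0$. Node $\nu$ is accepted with probability $q^{a_\nu}-q^{a_{{\rm parent}(\nu)}}$, where the second term is absent for the root. Given acceptance, its zeros and ones are independently untagged with probabilities $m_0/N_{00}\ge u$ and $m_1/N_{11}\ge u$. Monotonicity in Lemma 2 gives

$$
\frac{\mathbb EW_p}{\ln2}\ge q_1^{b_{\rm root}}\sum_\nu\big(q^{a_\nu}-q^{a_{{\rm parent}(\nu)}}\big)V_\nu
=q_1^{b_{\rm root}}\sum_\nu q^{a_\nu}\Big[V_\nu-\sum_{\nu'\text{ child of }\nu}V_{\nu'}\Big].
$$

The brackets are nonnegative by Lemma 2, so we may replace $q$ by $q_0$. Hence $\sum_p\mathbb EW_p\ge H\ln2$. By Lemma 3, the total weight removed by the projectors $Q_T$ on $\mathcal G$ is at most

$$
(\bar n+1)^4\,2^{-\Delta}\le\varepsilon^2/d .
\tag{13}
$$

**Step 4: recombination.** Let $A$ be an isometric dilation of the operations in Step 2, followed by the projection onto $\mathcal G$. It keeps copies of all classical variables in an environment, and it does not depend on $\phi$. Define

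$$
\psi_\phi=\Big(\sum_T|T\rangle\langle T|\otimes Q^\phi_T\Big)A\phi^{\otimes m},
\qquad
\Psi_3=d\int_{\rm good}\alpha(\phi)\,\psi_\phi\,\mathrm d\phi .
$$

Equations (10) and (13) and the Cauchy–Schwarz inequality give

$$
\|A\Psi_2-\Psi_3\|\le\varepsilon,\qquad
|\Psi_3\rangle\langle\Psi_3|\le d\int_{\rm good}|\psi_\phi\rangle\langle\psi_\phi|\,\mathrm d\phi .
$$

If $\|\Psi_3\|>1$, normalize it. This preserves the operator inequality and does not increase its distance from $A\Psi$. In either case,

$$
\|A\Psi-\Psi_3\|\le\sqrt{\varepsilon_1(c)}+2\varepsilon .
\tag{14}
$$

Trace out the environment. By Eq. (11), the resulting state of Bob's string $Y$, the transcript and Eve is classical on $Y$ and bounded by $\mathbb 1_Y\otimes\tau$, with $\operatorname{Tr}\tau\le d\,2^{-\lambda}$. Error correction and verification multiply this trace by at most $2^{L+1}/\varepsilon$. Restricting to acceptance only decreases the state.

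We now use the leftover hash lemma [21] in the following form. For a subnormalized classical–quantum state bounded by $\mathbb 1_Y\otimes\tau$, two-universal hashing to $\ell$ bits has secrecy error at most $\frac12\sqrt{2^\ell\operatorname{Tr}\tau}$. By Eqs. (3) and (8), this is at most $\varepsilon/2$.

Returning from $\Psi_3$ to $A\Psi$ adds at most twice the distance (14). Average over $c$, using A1 and the concavity of the square root, and add the contribution from outside $\mathcal G$. The total is at most

$$
2\sqrt{\varepsilon_1}+4\varepsilon+\varepsilon/2+\varepsilon+\varepsilon_2\le2\sqrt{\varepsilon_1}+\varepsilon_2+6\varepsilon.\qquad\square
$$

## SUPPLEMENTARY MATERIALS

**Decoy-state inputs.** The runs of ref. [3] use intensities $0$, $\nu=0.05$ and $\mu=0.482$. Let $S_0,S_\nu,S_\mu$ be the counting rates when one user sends the indicated intensity and the other sends vacuum. That user's single-photon yield obeys the standard bound [11,23]

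$$
s_1\ge\frac{\mu^2e^\nu S_\nu-\nu^2e^\mu S_\mu-(\mu^2-\nu^2)S_0}{\mu\nu(\mu-\nu)} .
$$

The corresponding untagged fraction is $\mu e^{-\mu}s_1/S_\mu$. The published counts give the following fractions for zeros and ones:

* 202 km: $0.6071$ and $0.6037$.
* 303 km: $0.6086$ and $0.6044$.

We take Chernoff intervals with failure probability $10^{-22}$ each, including the step from expected to realized counts. With $\beta=\ln10^{22}$, a count $w$ has half-width at most $\beta+\sqrt{2\beta w+\beta^2}$. This lowers the fractions by less than 0.2% at 202 km and 0.45% at 303 km. We may thus take $M_0=0.605N_{00}$, $M_1=0.601N_{11}$ and $u=0.6$ for both runs.

Before AOPP, ref. [3] reports phase-error bounds of 5.40% and 4.78%, for $4.79\times10^9$ and $9.69\times10^8$ untagged bits. Rounding each factor up bounds the expected numbers of phase errors by $2.597\times10^8$ and $4.647\times10^7$.

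These bounds are proportional to an upper confidence limit on the test-round error count, less a vacuum term of about 1% [23]. The error counts are 43,074 and 7,374. Changing the failure probability from the published $10^{-10}$ to $10^{-22}$ raises the bounds by at most 1.7% and 4.1%. Passing to realized counts adds less than $2\times10^5$ and $8\times10^4$. The values of $k$ in Table 3 cover these corrections.

Thus $\varepsilon_1\le3\times10^{-22}$ and $\varepsilon_2\le10^{-21}$. With $\varepsilon=10^{-11}$, the secrecy parameter is below $10^{-10}$.

**Error correction.** An accepted block contains equally many errors of types 01 and 10. For our trees, Alice has at most two ones in any accepted block. An error pattern is therefore specified by choosing at most $N_{01}$ of her zeros, and one of at most two partners for each. The number of patterns is at most

$$
\sum_{r\le N_{01}}\binom{N_{00}+N_{01}}{r}2^r\le\left(\frac{2e(N_{00}+N_{01})}{N_{01}}\right)^{N_{01}},
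$$

where $e$ is Euler's number. We set $L$ to 1.16 times the logarithm of the right-hand side. This is a worst-case count, so a two-universal hash of that length identifies the pattern except with negligible probability. As in ref. [3], the factor 1.16 is the allowance for a practical code.

**Noiseless limit.** Let each user send with probability $p$, and let test rounds be a negligible fraction. To first order in $t$, the counts per pulse are

$$
N_{00}=N_{11}=p(1-p)\mu t,\qquad N_{10}=2p^2\mu t,\qquad N_{01}=0 .
$$

Also $u=e^{-\mu}$, $v=1$ and $q_0=(1-p)/(1+p)$.

AOPP yields $t\,\mu e^{-2\mu}\,p(1-p)^2/(1+p)$. Its maximum is $0.0209\,t$, attained at $\mu=1/2$ and $p=(\sqrt{17}-3)/4$.

For our trees, take $p=1/4$ and $\mu=\ln(5/3)$, so that $u=q_0=0.6$. There are $p(1-p)\mu t/2$ trees per pulse, and one third of them have six bits. The last column of Table 2 gives $(2h_5+h_6)/3=0.6706$, and hence the rate $0.0321\,t$.

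For the upper bound, A1 and A2 allow an Eve who knows all tagged bits and nothing about the untagged ones. The key rate is at most $I(X;Y|\bar E)$ for any processed version $\bar E$ of her variable [24]. Let her merge the symbol "untagged" with the symbol "both sent". Only the merged symbol contributes.

Given that symbol, the outcomes 00, 11 and 10 have weights $w$, $w$ and $rw$, where $w=p(1-p)\mu ut$ and $r=2p/[(1-p)u]$. The bound is

$$
w\,[(2+r)\log(2+r)-2(1+r)\log(1+r)+r\log r].
$$

At the above settings $r=10/9$, and this equals $0.0409\,t$.

**Detailed results.** Table 2 evaluates Eqs. (4)–(6). Note that $D(i,j)=D(j,i)$ and $D(i,0)=0$. Table 3 evaluates Eq. (8) with $\kappa=1+\frac12\ln15<2.36$.

**Table 2. Block entropies in bits, for $u=0.6$.**

| | $v=0.79$ | $v=0.805$ | $v=1$ |
|---|---|---|---|
| $D(1,1)$ | 0.5154 | 0.5390 | 1 |
| $D(2,1)$ | 0.8607 | 0.8975 | 1.5850 |
| $D(3,1)$ | 1.1221 | 1.1678 | 2 |
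| $D(4,1)$ | 1.3328 | 1.3853 | 2.3219 |
| $D(2,2)$ | 1.4691 | 1.5277 | 2.5850 |
| $D(3,2)$ | 1.9382 | 2.0120 | 3.3219 |
| $D(4,2)$ | 2.3212 | 2.4068 | 3.9069 |
| $V(1,1)$ | 0.1855 | 0.1940 | 0.3600 |
| $V(2,2)$ | 0.6066 | 0.6323 | 1.1132 |
| $V(3,2)$ | 0.8345 | 0.8688 | 1.4989 |
| $V(4,2)$ | 1.0297 | 1.0708 | 1.8177 |

**Table 3. Key lengths for the 3600 s runs of ref. [3].** The first four rows are the entries "Detected-02", "-20", "-22" and "-00" of that paper.

| | 202 km (31.6 dB) | 303 km (46.9 dB) |
|---|---|---|
| $N_{00}$ | 4,003,452,009 | 841,643,692 |
| $N_{11}$ | 3,928,204,193 | 761,229,174 |
| $N_{10}$ | 3,244,940,888 | 658,149,336 |
| $N_{01}$ | 1,878,613 | 415,261 |
| $\bar n$ | $1.12\times10^{10}$ | $2.27\times10^9$ |
| $\Delta$ | 307 | 291 |
| $M$ | $4.7829\times10^9$ | $9.6669\times10^8$ |
| $k$ | $2.65\times10^8$ | $4.85\times10^7$ |
| $v$ | 0.79 | 0.805 |
| $q_0$; $q_1$ | 0.552; 0.9995 | 0.561; 0.9994 |
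| Five-bit trees | $6.12\times10^8$ | $2.35\times10^7$ |
| Six-bit trees | $1.353\times10^9$ | $3.573\times10^8$ |
| $h_5$; $h_6$ | 0.3149; 0.3330 | 0.3363; 0.3563 |
| $H$ | $6.427\times10^8$ | $1.3506\times10^8$ |
| $2\sqrt{\kappa H\Delta}+2\Delta$ | $<1.4\times10^6$ | $<6.2\times10^5$ |
| $L$ | $<2.95\times10^7$ | $<6.47\times10^6$ |
| **Key length** | $\mathbf{6.11\times10^8}$ | $\mathbf{1.279\times10^8}$ |
| Key length with AOPP [3] | $4.02\times10^8$ | $8.44\times10^7$ |
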